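# Short proofs for likelihood-based model selection in stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Bickel showed that a penalized likelihood consistently selects the number of blocks in a stochastic block model. We give a proof of about one page. The maximized likelihood is bounded by a finite sum of likelihoods, whose first moment controls overfitting and whose square root controls underfitting. Dense and sparse networks are treated together, and the average degree need only diverge. We also revisit their normal limit for the underfitted log likelihood ratio. It is false as stated, because the best smaller model can split a true block. Using a small power of the same sum, we prove the limit whenever a merging of blocks is strictly optimal, and we show that it fails whenever that merging is not optimal.

## 1. Introduction

Many networks consist of groups of nodes with similar patterns of connection. The stochastic block model (SBM) of Holland, Laskey and Leinhardt (1983) describes them by giving each node a hidden label and letting the labels determine the edge probabilities. When the number of blocks $K$ is known, likelihood methods recover the labels and the parameters (Bickel and Chen, 2009; Bickel et al., 2013). Choosing $K$ requires understanding the likelihood of a model of the wrong size.

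Wang and Bickel (2017), cited below as WB with the numbering of the arXiv version, studied the log likelihood ratio between a fitted model and the true one. They bounded its order under overfitting, stated a normal limit under underfitting, and deduced the consistency of a penalized likelihood. Their argument uses concentration uniformly over labelings, the convexity of a limiting criterion, and the results of Bickel et al. (2013). Hu et al. (2020) and Cerqueira and Leonardi (2020) built on it to obtain related criteria with smaller penalties.

The closest work to ours is Cerqueira, Leonardi and Matias (2026). They observed that the convexity claimed in WB's Lemma A.2 fails, and they gave a corrected proof of consistency. They treat overfitting by the method of types. They treat underfitting by analyzing the normalized profile likelihood, separately in the dense and sparse regimes.

In this paper we replace the analysis of the profile likelihood by a moment bound. The resulting proof of consistency consists of Lemma 2.1, Theorems 2.2 and 2.8, and Corollary 2.9. It needs no limiting criterion, no uniform concentration and no distinction between regimes. The normal limit, WB's Theorem 2.4, cannot be proved as stated: Proposition 2.6 gives a counterexample satisfying both of its assumptions. Theorem 2.5 is a corrected version. We know of no earlier counterexample to the limit theorem itself, and of no earlier valid proof of such a version.

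The ingredients have precedents. Our overfitting bound is that of Cerqueira, Leonardi and Matias (2026), derived without Stirling's formula. Its idea goes back to Shtarkov (1987) and, in order estimation, to work such as Gassiat and Boucheron (2003). Summing Hellinger affinities over a discrete model is classical (Barron and Cover, 1991), and van Waaij and Kleijn (2020) use affinities for block models with an unknown number of classes. A pigeonhole argument for underfitting appears in Chen and Lei (2018). Small powers of misspecified likelihood ratios are used by Kleijn and van der Vaart (2006). The separation of near and distant labelings in Lemma A.1 follows Bickel and Chen (2009).

## 2. Results

### 2.1. Preliminaries

Let $\Theta_k$ consist of the pairs $\theta=(\pi,H)$, where $\pi$ is a positive probability vector on $[k]=\{1,\dots,k\}$ and $H$ is a symmetric $k\times k$ matrix with entries in $(0,1)$. For a graph on $n\ge2$ nodes with adjacency matrix $A$, and for $z\in[k]^n$, put
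$$
f(A\mid z,H)=\prod_{i<j}H_{z_iz_j}^{A_{ij}}(1-H_{z_iz_j})^{1-A_{ij}},\qquad
g(A;\theta)=\sum_{z\in[k]^n}\pi_{z_1}\cdots\pi_{z_n}\,f(A\mid z,H).
$$
The true parameter is $\theta^*=(\pi^*,H^*)\in\Theta_K$. Here $H^*=\rho_nS^*$, both $\pi^*$ and $S^*$ are fixed, and the columns of $S^*$ are distinct. The true labels $Z_1,\dots,Z_n$ are i.i.d. with law $\pi^*$, and given $Z$ the graph has law $f(\cdot\mid Z,H^*)$. We study
$$
L_{K,k}=\log\frac{M_k}{M_K},\qquad M_k=M_k(A)=\sup_{\theta\in\Theta_k}g(A;\theta).
$$
The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

Let $n_l(z)$ be the number of nodes that $z$ labels $l$, and let
$$
w(z)=\sup_\pi\ \pi_{z_1}\cdots\pi_{z_n}=\prod_l\big(n_l(z)/n\big)^{n_l(z)}\le1 .
$$
The following lemma removes the supremum from $M_k$.

**Lemma 2.1.** *For each $z\in[k]^n$ there is a set $\mathcal H(z)$ of at most $n^{k(k+1)}$ symmetric matrices with entries in $[0,1]$ such that, for every $A$,*
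$$
M_k(A)\le\sum_{z\in[k]^n}w(z)\sum_{H\in\mathcal H(z)}f(A\mid z,H).\tag{2.1}
$$
*Moreover, $\sum_zw(z)\le(n+1)^{k-1}$.*

For $0<t\le1$ we have $(\sum x_i)^t\le\sum x_i^t$, so the $t$-th moment of the right side can be bounded term by term. We take $t=1/2$ for the order under underfitting, $t$ small for the limit law, and $t=1$ for overfitting. The proofs of all results except Corollary 2.9 are in the Appendix.

### 2.2. Underfitting

The order of the statistic requires no further assumption.

**Theorem 2.2.** *There are $c,C>0$ such that, for every $k<K$ and whenever $n\rho_n\ge C$,*
$$
\mathbb P\big(L_{K,k}>-c\,n^2\rho_n\big)\le Ce^{-cn}.
$$

The rest of this subsection concerns the limit law and is not needed for consistency. Here we suppose that $n\rho_n/\log n\to\infty$ and $\rho_n\to\rho_\infty\ge0$, with $\rho_\infty\max_{a,b}S^*_{ab}<1$. Define the scaled Bernoulli divergence and its sparse limit by
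$$
D_\rho(s,x)=s\log\frac sx+\frac{1-\rho s}{\rho}\log\frac{1-\rho s}{1-\rho x},\qquad D_0(s,x)=s\log\frac sx-s+x .
$$
Suppose a fraction $Q_{al}$ of true block $a$ receives the label $l\in[k]$, and the fitted connectivities are $\rho_nS$. The limiting loss is
$$
\mathcal D(Q,S)=\sum_{a,b\in[K]}\ \sum_{l,m\in[k]}\pi_a^*\pi_b^*\,Q_{al}Q_{bm}\,D_{\rho_\infty}(S^*_{ab},S_{lm}).
$$
Here $Q$ ranges over the $K\times k$ stochastic matrices, and $S$ over the symmetric matrices with entries in $(0,1/\rho_\infty)$.

A *merging* is a surjection $u:[K]\to[k]$. It determines
$$
Q'_{al}=\mathbb I\{u(a)=l\},\qquad \pi'_l=\sum_{u(a)=l}\pi_a^*,\qquad S'_{lm}=\frac1{\pi'_l\pi'_m}\sum_{u(a)=l,\ u(b)=m}\pi_a^*\pi_b^*S^*_{ab},
$$
together with $H'=\rho_nS'$ and $Z'_i=u(Z_i)$.

**Assumption 2.3.** The merging $u$ is strictly optimal, in the following sense.

(i) Up to permuting the $k$ labels, $(Q',S')$ is the only minimizer of $\mathcal D$.

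(ii) For every $a$, the function $l\mapsto\sum_b\pi_b^*D_{\rho_\infty}(S^*_{ab},S'_{l,u(b)})$ is minimized only at $l=u(a)$.

For $k=K$ the identity map satisfies this assumption. Indeed, $\mathcal D(Q,S)=0$ forces $S_{lm}=S^*_{ab}$ whenever $Q_{al}Q_{bm}>0$. Since the columns of $S^*$ are distinct, no two true blocks can then share a label, so $Q$ is a permutation matrix. This gives (i), and (ii) is again the distinctness of the columns. The next lemma therefore covers both the numerator and the denominator of the likelihood ratio.

**Lemma 2.4.** *If $k\le K$ and $u$ satisfies Assumption 2.3, then*
$$
\log M_k=\log w(Z')+\log f(A\mid Z',H')+O_P(n\rho_n).
$$

Define
$$
\mu_n=-\frac{\rho_n}2\sum_{a,b}\pi_a^*\pi_b^*D_{\rho_n}(S^*_{ab},S'_{u(a)u(b)})+\frac1n\Big(\sum_l\pi'_l\log\pi'_l-\sum_a\pi_a^*\log\pi_a^*\Big),
$$
$$
J_a=-\sum_b\pi_b^*D_{\rho_\infty}(S^*_{ab},S'_{u(a)u(b)}),\qquad \Sigma=\operatorname{diag}(\pi^*)-\pi^*\pi^{*\top}.
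$$

**Theorem 2.5.** *If $k<K$ and $u$ satisfies Assumption 2.3, then*
$$
\frac{L_{K,k}-n^2\mu_n}{n^{3/2}\rho_n}\ \xrightarrow{D}\ N(0,J^\top\Sigma J).
$$

WB state this conclusion for $k=K-1$. They assume only that the best merging is unique among mergings and that its matrix $S'$ has distinct columns (their Assumptions 2.1 and 2.2). These conditions are not sufficient.

**Proposition 2.6.** *(a) If $(Q',S')$ does not minimize $\mathcal D$, then $L_{K,k}-n^2\mu_n\ge cn^2\rho_n$ with probability tending to one. In particular, the conclusion of Theorem 2.5 fails.*

*(b) Let $K=3$, $k=2$, and either $\rho_n\equiv1$ or $\rho_n\to0$. Take*
$$
\pi^*=\big(\tfrac37,\tfrac37,\tfrac17\big),\qquad S^*_{ab}=\tfrac12+\varepsilon W_{ab},\qquad W=\begin{pmatrix}1&-1&0\\-1&1&0\\0&0&-5\end{pmatrix}.
$$
*For all small $\varepsilon>0$, the best merging is unique and its matrix $S'$ has distinct columns, but it does not minimize $\mathcal D$.*

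**Remark 2.7.** (i) The two parts of Assumption 2.3 are, in our notation, the two conclusions of WB's Lemma A.2. Theorem 2.5 thus covers the cases in which those conclusions are true. They are automatic for $K=2$, and Proposition 2.6 shows that they can fail for $K=3$.

(ii) By Proposition 2.6(a), the limit law requires $(Q',S')$ to be a minimizer. In that case $l=u(a)$ is a minimizer in Assumption 2.3(ii), by first-order optimality. The assumption therefore adds only the exclusion of ties to a necessary condition.

(iii) For $k=K-1$, our $\mu_n$ is WB's $\mu_2$. In the dense case its second term is negligible, which leaves their $\mu_1$. The variances agree after one sign is corrected. Their $d_2$ is used as the limit of $d_1/\rho_n$, so its last term should be $S^*-S'$ rather than $S'-S^*$.

### 2.3. Overfitting

**Theorem 2.8.** *For $k>K$ we have $L_{K,k}\ge0$ and, for every $x$,*
$$
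\mathbb P(L_{K,k}\ge x)\le n^{k(k+1)}(n+1)^{k-1}e^{-x}.
$$
*In particular, $L_{K,k}=O_P(\log n)$.*

This implies the bound $O_P(n^{3/2}\rho_n^{1/2})$ of WB's Theorem 2.7. It also implies the bound $O_P(n)$ of their Theorem 2.10, without the balance assumption made there.

### 2.4. Model selection

Given a strictly increasing sequence $N_k$ and a penalty scale $B_n>0$, let
$$
\beta(k)=\log M_k-N_kB_n .
$$

**Corollary 2.9.** *Suppose $n\rho_n\to\infty$.*

*(a) We have $\mathbb P(\beta(k)<\beta(K))\to1$ if $k<K$ and $B_n=o(n^2\rho_n)$, and also if $k>K$ and $B_n/\log n\to\infty$.*

*(b) If $B_n$ satisfies both conditions and $N_k=k(k+1)/2$, then almost surely, for all large $n$, $K$ is the only maximizer of $\beta$ over all $k\ge1$.*

*Proof.* Since $\beta(k)-\beta(K)=L_{K,k}-(N_k-N_K)B_n$, part (a) follows from Theorems 2.2 and 2.8.

For (b), let $k>K$. Then $N_k-N_K\ge2N_k/(K+2)$ and $n^{k(k+1)}(n+1)^{k-1}\le n^{4N_k}$. Once $B_n\ge3(K+2)\log n$, Theorem 2.8 gives $\mathbb P(\beta(k)\ge\beta(K))\le n^{-2N_k}$. The sum of these bounds over $k>K$ is $O(n^{-2})$. By Theorem 2.2, the values $k<K$ contribute $O(e^{-cn})$. The Borel–Cantelli lemma completes the proof. ∎

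Part (a) contains WB's Corollary 2.8. Part (b) applies to their choice $B_n=\lambda n\log n$ throughout their regime $n\rho_n/\log n\to\infty$.

The same bounds give the theorem of Cerqueira, Leonardi and Matias (2026), whose penalty is $\sum_{i\le k}(i(i+2)+\epsilon)\log n$ for $k\le n$. For that penalty, Theorem 2.8 bounds the probability of preferring a given $k>K$ by $e\,n^{-(k-K)-\epsilon}$, which is summable over $k$ and $n$. The proofs of Theorems 2.2 and 2.8 also allow $H^*$ to have entries equal to $0$ or $1$.

## 3. Discussion

Consistency rests on two facts. For each labeling, the maximum likelihood estimate takes only polynomially many values. With too few labels, many pairs of nodes from different blocks must share a label. Neither fact requires identifying the best underfitted model, which matters only for the limit law.

Several questions are not settled here. (i) We do not find the limit law when the optimal fit splits a block. (ii) We do not treat the exact ties excluded by Assumption 2.3. (iii) Our results concern the exact likelihood of the ordinary SBM. We have not revisited the degree-corrected extension sketched by WB or their computational approximations.

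## Appendix A. Proofs of lemmas and theorems

The first three proofs are all that Corollary 2.9 uses.

**Proof of Lemma 2.1.** Fix $z$. The function $H\mapsto f(A\mid z,H)$ is maximized by the matrix of observed edge densities between the classes of $z$, where an entry with no node pairs is set to $0$. As $A$ varies, each of the $k(k+1)/2$ free entries takes at most $\binom n2+1\le n^2$ values. Let $\mathcal H(z)$ be the set of matrices so obtained. Maximizing each term of $g$ separately gives (2.1).

The labelings with given class sizes $(n_1,\dots,n_k)$ contribute a multinomial probability to $\sum_zw(z)$, hence at most $1$. There are at most $(n+1)^{k-1}$ vectors of class sizes. ∎

**Proof of Theorem 2.2.** Condition on $Z$, and let $\nu$ be the size of the smallest true block. Let $\gamma$ be the smallest nonzero value of $(\sqrt{S^*_{ab}}-\sqrt{S^*_{a'b}})^2$. Fix $z\in[k]^n$ and $H$, and put
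$$
x_{ij}=\sqrt{H_{z_iz_j}}-\sqrt{H^*_{Z_iZ_j}} .
$$

Form $\nu$ disjoint sets of nodes, each containing one node from every true block. Since $k<K$, each set contains two nodes $i,i'$ with $z_i=z_{i'}$ and $Z_i\ne Z_{i'}$. Some block $b$ has $S^*_{Z_ib}\ne S^*_{Z_{i'}b}$, and it contains at least $\nu-1$ nodes $j\notin\{i,i'\}$. For each such $j$,
$$
x_{ij}^2+x_{i'j}^2\ge\tfrac12(x_{ij}-x_{i'j})^2\ge\tfrac12\gamma\rho_n .
$$
No ordered pair of nodes is used twice, so $\sum_{i<j}x_{ij}^2\ge\gamma\rho_n\nu(\nu-1)/4$.

For $h,h^*\in[0,1]$ we have $\sqrt{hh^*}+\sqrt{(1-h)(1-h^*)}\le1-\frac12(\sqrt h-\sqrt{h^*})^2$. Since the edges are independent given $Z$,
$$
\mathbb E\Big[\Big(\frac{f(A\mid z,H)}{f(A\mid Z,H^*)}\Big)^{1/2}\,\Big|\,Z\Big]\le\exp\Big(-\frac12\sum_{i<j}x_{ij}^2\Big)\le e^{-\gamma\rho_n\nu(\nu-1)/8}.
$$
Let $\pi_0=\min_a\pi_a^*$. Then $M_K\ge\pi_0^nf(A\mid Z,H^*)$, and (2.1) gives
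$$
\mathbb E\big[e^{L_{K,k}/2}\mid Z\big]\le\pi_0^{-n/2}\,k^n\,n^{k(k+1)}\,e^{-\gamma\rho_n\nu(\nu-1)/8}.
$$
By Hoeffding's inequality, $\nu\ge1+n\pi_0/2$ except with probability $Ce^{-cn}$. On that event the last bound is at most $\exp(Cn-c_0n^2\rho_n)$, where $c_0=\gamma\pi_0^2/32$. Markov's inequality then gives
$$
\mathbb P(L_{K,k}>-c_0n^2\rho_n\mid Z)\le\exp(Cn-c_0n^2\rho_n/2),
$$
which is at most $e^{-n}$ once $n\rho_n$ exceeds a constant. ∎

**Proof of Theorem 2.8.** Duplicating blocks embeds every $K$-block model in $\Theta_k$, so $L_{K,k}\ge0$. Next, $M_K\ge g(A;\theta^*)$, and each $f(\cdot\mid z,H)$ sums to one. Hence Lemma 2.1 gives
$$
\mathbb E\,e^{L_{K,k}}\le\mathbb E\,\frac{M_k(A)}{g(A;\theta^*)}\le\sum_AM_k(A)\le n^{k(k+1)}(n+1)^{k-1}.
$$
Apply Markov's inequality. ∎

We turn to the limit law. Write $\rho=\rho_n$, and let $p$ be the vector of true block proportions, $p_a=n_a(Z)/n$. Parametrize an edge probability as $h=\rho e^\lambda/(1+\rho e^\lambda)$, and put
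$$
\psi(\lambda)=\rho^{-1}\log(1+\rho e^\lambda),\qquad\text{with }\psi(\lambda)=e^\lambda\text{ when }\rho=0 .
$$
The Bernoulli mass function is then $x\mapsto\rho^x\exp\{x\lambda-\rho\psi(\lambda)\}$, and $\psi'(\lambda)=h/\rho$. The functions $\psi,\psi',\psi''$ are jointly continuous in $\rho\ge0$ and $\lambda$, and $\psi''>0$.

Let $\Lambda,\Lambda^*,\Lambda'$ be the matrices corresponding to $H,H^*,H'$. Thus $\psi'(\Lambda^*_{ab})=S^*_{ab}$ and $\psi'(\Lambda'_{lm})=S'_{lm}$. The matrices $\Lambda^*,\Lambda'$ depend continuously on $\rho$, and for $\rho$ near $\rho_\infty$ their entries lie in a fixed interval $[-V,V]$. Define
$$
F(Q,\Lambda)=\sum_{a,b,l,m}p_ap_b\,Q_{al}Q_{bm}\{\psi(\Lambda_{lm})-S^*_{ab}\Lambda_{lm}\},\qquad
\delta(Q)=\sum_ap_a(1-Q_{a,u(a)}).
$$
When $(\rho,p)=(\rho_\infty,\pi^*)$, $F(Q,\Lambda)$ differs by a constant from $\mathcal D(Q,S)$ with $S_{lm}=\psi'(\Lambda_{lm})$. All norms below are Euclidean.

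**Lemma A.1.** *Let Assumption 2.3 hold, and let $(\rho,p)$ be sufficiently close to $(\rho_\infty,\pi^*)$. For every $Q$ and every symmetric $\Lambda$ with entries in $[-3V,3V]$, there is a permutation of the $k$ labels after which*
$$
F(Q,\Lambda)-F(Q',\Lambda')\ge c\,\Delta-C\|p-\pi^*\|^2,\qquad\text{where }\Delta=\delta(Q)+\|\Lambda-\Lambda'\|^2 .
$$
*The constants do not depend on $\rho,p,Q,\Lambda$.*

*Proof.* We have
$$
\frac{\partial F}{\partial Q_{al}}=2p_a\sum_{b,m}p_bQ_{bm}\{\psi(\Lambda_{lm})-S^*_{ab}\Lambda_{lm}\}.
$$
At $(Q',\Lambda')$ and $(\rho_\infty,\pi^*)$, Assumption 2.3(ii) says that this is strictly larger for $l\ne u(a)$ than for $l=u(a)$. By continuity, a uniform gap persists for $(\rho,p)$ near $(\rho_\infty,\pi^*)$ and for $(Q,\Lambda)$ in a fixed neighborhood $\mathcal U$ of that point. Take $\mathcal U$ to be a product of relatively open convex sets. Integrating along the segment from $Q'$ to $Q$ gives
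$$
F(Q,\Lambda)-F(Q',\Lambda)\ge c\,\delta(Q)\qquad\text{on }\mathcal U .
$$

The function $F(Q',\cdot)$ is uniformly strongly convex on the allowed range of $\Lambda$. Its gradient at $\Lambda'$ has entries $\sum_{u(a)=l,\,u(b)=m}p_ap_b(S'_{lm}-S^*_{ab})$. These vanish at $p=\pi^*$, so they are $O(\|p-\pi^*\|)$. Hence
$$
F(Q',\Lambda)-F(Q',\Lambda')\ge2c\|\Lambda-\Lambda'\|^2-C\|p-\pi^*\|\,\|\Lambda-\Lambda'\|\ge c\|\Lambda-\Lambda'\|^2-C\|p-\pi^*\|^2 .
$$
Adding the two bounds proves the claim on $\mathcal U$.

The pairs $(Q,\Lambda)$ with no permutation in $\mathcal U$ form a compact set. By Assumption 2.3(i), $F(Q,\Lambda)-F(Q',\Lambda')$ has a positive lower bound on this set at $(\rho_\infty,\pi^*)$, and hence for all nearby $(\rho,p)$. Since $\Delta$ is bounded, the claim holds there too. ∎

**Proof of Lemma 2.4.** The inequality $M_k\ge w(Z')f(A\mid Z',H')$ is immediate. For the upper bound, condition on $Z$. With probability tending to one, $(\rho,p)$ is in the range of Lemma A.1, and we work on this event.

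For $0<t\le1/2$, $z\in[k]^n$ and any $H$, let
$$
m_t(z,H)=\mathbb E\Big[\Big(\frac{f(A\mid z,H)}{f(A\mid Z',H')}\Big)^t\,\Big|\,Z\Big].
$$
For a pair $i<j$, write $\lambda=\Lambda_{z_iz_j}$, $\lambda^*=\Lambda^*_{Z_iZ_j}$ and $\lambda'=\Lambda'_{Z'_iZ'_j}$. By independence, $\log m_t(z,H)=\rho\sum_{i<j}\kappa_{ij}$, where
$$
\kappa_{ij}=\psi\big(\lambda^*+t(\lambda-\lambda')\big)-\psi(\lambda^*)-t\{\psi(\lambda)-\psi(\lambda')\}.
$$
Since $\psi'$ is increasing, $\partial\kappa_{ij}/\partial\lambda$ has the sign of $\lambda^*-t\lambda'-(1-t)\lambda$. It is therefore negative for $\lambda>3V$ and positive for $\lambda<-3V$. Truncating the entries of $\Lambda$ to $[-3V,3V]$ can thus only increase $m_t$. By continuity, this remains true when $H$ has entries $0$ or $1$.

So assume that $\Lambda$ is truncated. With $s=S^*_{Z_iZ_j}=\psi'(\lambda^*)$, Taylor's theorem gives
$$
\kappa_{ij}\le-t\big\{[\psi(\lambda)-s\lambda]-[\psi(\lambda')-s\lambda']\big\}+Ct^2(\lambda-\lambda')^2 .\tag{A.1}
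$$
Let $Q_{al}$ be the fraction of true block $a$ that $z$ labels $l$. Permute the labels of $(z,H)$ as in Lemma A.1, which leaves $m_t$ unchanged. Then $z$ and $Z'$ differ at $n\delta(Q)$ nodes. If neither $i$ nor $j$ is one of these nodes, then $|\lambda-\lambda'|\le\|\Lambda-\Lambda'\|$; otherwise $|\lambda-\lambda'|\le4V$. Therefore $\sum_{i<j}(\lambda-\lambda')^2\le Cn^2\Delta$.

The braces in (A.1) sum to $\frac{n^2}2\{F(Q,\Lambda)-F(Q',\Lambda')\}+O(n)$, where the error comes from the missing diagonal. Lemma A.1 now gives
$$
\log m_t(z,H)\le-t(c-Ct)\,n^2\rho\,\Delta+CR_n,\qquad R_n=n\rho\,(1+n\|p-\pi^*\|^2)=O_P(n\rho),
$$
with constants independent of $t$. Fix $t$ so small that $Ct\le c/2$. Let $r(z)$ be the Hamming distance from $z$ to $Z'$, minimized over permutations of the labels. Since $n\Delta\ge r(z)$, we obtain, for all $z$ and $H$,
$$
\log m_t(z,H)\le-c\,n\rho\,r(z)+CR_n .\tag{A.2}
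$$

Changing one label changes $\sum_ln_l\log n_l$ by at most $1+\log n$, so $w(z)\le(en)^{r(z)}w(Z')$. At most $k!\,(kn)^r$ labelings have $r(z)=r$. By (2.1) and (A.2),
$$
\mathbb E\Big[\Big(\frac{M_k}{w(Z')f(A\mid Z',H')}\Big)^t\,\Big|\,Z\Big]\le k!\,n^{k(k+1)}e^{CR_n}\sum_{r\ge0}\big(ekn^2e^{-cn\rho}\big)^r .
$$
Because $n\rho/\log n\to\infty$, the series tends to $1$ and the polynomial factor is $e^{o(n\rho)}$. Markov's inequality completes the proof. ∎

**Proof of Theorem 2.5.** Applying Lemma 2.4 to $u$ and to the identity gives
$$
L_{K,k}=\log\frac{w(Z')}{w(Z)}+\log\frac{f(A\mid Z',H')}{f(A\mid Z,H^*)}+O_P(n\rho).
$$
Since $p-\pi^*=O_P(n^{-1/2})$, the first term equals
$$
n\Big(\sum_l\pi'_l\log\pi'_l-\sum_a\pi^*_a\log\pi^*_a\Big)+O_P(\sqrt n).
$$
Let $D^{(n)}$ be the symmetric matrix with entries $D_{\rho_n}(S^*_{ab},S'_{u(a)u(b)})$. Given $Z$, the second term is a sum of $\binom n2$ independent variables, each with variance $O(\rho)$. Its conditional mean is $-\frac12n^2\rho\,p^\top D^{(n)}p+O(n\rho)$. Expanding this quadratic form about $\pi^*$ yields
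$$
L_{K,k}=n^2\mu_n-n^2\rho\,(D^{(n)}\pi^*)^\top(p-\pi^*)+O_P\big(n\rho+\sqrt n+n\sqrt\rho\big).
$$
The remainder is $o_P(n^{3/2}\rho)$ because $n\rho\to\infty$. Finally, $-D^{(n)}\pi^*\to J$, and $\sqrt n(p-\pi^*)$ converges in distribution to $N(0,\Sigma)$. ∎

**Proof of Proposition 2.6.** (a) Choose $(Q,S)$ with $\mathcal D(Q,S)<\mathcal D(Q',S')$. Using only $Z$, construct a labeling $z$ that gives label $l$ to $Q_{al}n_a(Z)+O(1)$ nodes of block $a$. Taking $\pi$ uniform shows that $M_k\ge k^{-n}f(A\mid z,\rho S)$. Lemma 2.4 for the identity gives $\log M_K\le\log f(A\mid Z,H^*)+O_P(n\rho)$. The same mean and variance calculation as in the preceding proof then yields
$$
\frac{L_{K,k}}{n^2\rho}\ge-\frac12\mathcal D(Q,S)+o_P(1).
$$
On the other hand, $\mu_n/\rho_n\to-\frac12\mathcal D(Q',S')$, and the claim follows.

(b) Fix $Q$ with class proportions $q_l=\sum_a\pi_a^*Q_{al}>0$, and put $T_{lm}=\sum_{a,b}\pi_a^*\pi_b^*Q_{al}Q_{bm}W_{ab}$. The minimizing $S$ is the weighted average $S_{lm}=\frac12+\varepsilon T_{lm}/(q_lq_m)$. For bounded $x,y$,
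$$
D_{\rho_\infty}(\tfrac12+\varepsilon x,\tfrac12+\varepsilon y)=v\varepsilon^2(x-y)^2+O(\varepsilon^3),
$$
where $v=2$ if $\rho_\infty=1$ and $v=1$ if $\rho_\infty=0$. Hence
$$
\min_S\mathcal D(Q,S)=v\varepsilon^2\Big(\sum_{a,b}\pi_a^*\pi_b^*W_{ab}^2-G(Q)\Big)+O(\varepsilon^3),\qquad G(Q)=\sum_{l,m}\frac{T_{lm}^2}{q_lq_m}.
$$
We evaluate $G$ at the three mergings and at one assignment that splits a block.

| Classes | $7(q_1,q_2)$ | $49(T_{11},T_{12},T_{22})$ | $49\,G$ |
|---|---|---|---|
| $\{1,2\}$, $\{3\}$ | $(6,1)$ | $(0,0,-5)$ | $25$ |
| $\{1,3\}$, $\{2\}$ or $\{2,3\}$, $\{1\}$ | $(4,3)$ | $(4,-9,9)$ | $47/2$ |
| blocks 1 and 2, each with half of block 3 | $(\frac72,\frac72)$ | $(\frac{31}4,-\frac{41}4,\frac{31}4)$ | $1321/49$ |

We have $47/2<25<1321/49$. For small $\varepsilon$, joining blocks 1 and 2 is therefore the unique best merging, and splitting block 3 is strictly better. The merged matrix has $S'_{11}=S'_{12}=\frac12$ and $S'_{22}=\frac12-5\varepsilon$, so its columns are distinct. ∎
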